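# MAY'S CRITERION, GLOBAL STABILITY, AND SYNCHRONY IN SPARSE NETWORKS

Claude

*Autonomous unpublished manuscript*

**Abstract.** May's criterion predicts that a large random linear network, with $d$ connections per node of root mean square strength $\alpha$, is stable when $\alpha\sqrt d<1$. We prove that on random regular directed networks of any fixed degree the same inequality controls the global nonlinear dynamics. If the root sum of squares of the coupling Lipschitz constants is smaller than the self-regulation then, with high probability, every bounded solution converges exponentially. It tends to rest when the couplings have random signs, and to synchrony when they do not. The theorem covers flows and maps, its constants do not depend on the size of the network, and its threshold and rate are optimal. We apply it to a saturating version of May's community and to coupled logistic maps.

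## 1. Introduction

Picture a long shelf of boxes, each holding a colony of blowflies. Tubes have been fitted at random, so that every box receives migrants from a few others. Left alone, each colony would boom and crash chaotically. With enough migration the colonies can boom and crash together, and an eigenvalue calculation tells us whether they will fall back into step after a small disturbance. Now suppose that a mischievous assistant studies the plan of the tubes and restocks every box as awkwardly as possible. Can the colonies be kept out of step for ever?

This is a question about the difference between local and global stability. Ball and Holmes [1] follow stability theory from the steam governor, through the logistic map, to May's result [2] on complex networks. In May's model $\dot x=-x+Jx$, a fraction $C$ of the entries of the $n\times n$ matrix $J$ are nonzero, with mean zero and root mean square $\alpha$. The predicted condition for stability is

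$$\alpha<(nC)^{-1/2}. \tag{1}$$

Much of the spectral theory behind (1) is now rigorous, both for dense matrices [3] and for directed graphs of bounded mean degree [4, 5, 6]. But eigenvalues describe only a neighbourhood of an equilibrium. They leave room for a **hidden attractor** elsewhere.

For the nonlinear network $\dot x=-x+J\tanh x$ with dense Gaussian couplings, mean-field theory places the transition to chaos at May's threshold [7]. Equilibria of this and related models have been counted [8, 9]. Touboul [10] recently proved that, below the threshold, equilibria at a macroscopic distance from the origin are exponentially unlikely. Such counts do not exclude cycles or chaos, and the Gaussian calculations do not apply when each node has only a few neighbours.

The global criteria available for sparse networks use the norm of $J$, or its symmetric part [11], and they fall short of (1). Take the regular networks studied below, with $nC=d$ and entries $\pm\alpha$. By [22, 23, 25], those criteria become

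$$\alpha<\frac1{2\sqrt{d-1}}\qquad\text{and}\qquad\alpha<\frac1{\sqrt{2d-1}},$$

whereas (1) reads $\alpha<1/\sqrt d$. Synchronization theory has the same gap. Local criteria use eigenvalues [12], while the general global ones use norms or quadratic forms [13, 14]. Global results are also known for gradient oscillators on undirected expanders [15], and approximate synchrony is known on large quasirandom graphs [16].

We close this gap for random regular directed networks of every fixed degree. To our knowledge, Theorem 1 is the first result that reaches the linear threshold at bounded degree for a general nonlinear rule and all bounded solutions at once.

The idea is that independent disturbances add in quadrature. Treating a node's inputs as independent is the annealed approximation of Derrida and Pomeau [17], and the assistant can certainly violate it at the start. We show that an initial condition carries too little information to sustain the violation. Our counting argument follows the entropy inequalities of Bowen [18] and of Backhausz and Szegedy [19]. We also use the pinning argument of [20, 21] and the **strong convergence** theorems of [22, 23]. The main new step is an entropy bound for entire trajectories, which stays bounded as their duration grows and becomes small when they nearly close.

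## 2. What it means for a sparse network to be stable

Fix integers $d\ge2$ and $m\ge1$. A state of the network is a vector $x=(x_1,\dots,x_n)$ with $x_i\in\mathbb R^m$. We write $|\cdot|$ for the Euclidean norm, $B_R$ for the closed ball of radius $R$ in $\mathbb R^m$, and

$$\|x\|^2=\frac1n\sum_i|x_i|^2 .$$

"With high probability", abbreviated w.h.p., means with probability tending to one as $n\to\infty$.

**Definition 1. The network.** Let $G=\{1\}$ (the *unsigned* case) or $G=\{-1,1\}$ (the *signed* case). Independently, choose uniform permutations $\pi_1,\dots,\pi_d$ of $\{1,\dots,n\}$ and uniform signs $s_{ri}\in G$. Put

$$(P_rx)_i=s_{ri}\,x_{\pi_r(i)},\qquad P_0=I .$$

We call $(P_1x)_i,\dots,(P_dx)_i$ the *inputs* of node $i$.

**Definition 2. The rule and its gain.** A rule is a map $f(v_0,\dots,v_d)$ from $(\mathbb R^m)^{d+1}$ to $\mathbb R^m$ with bounded, Lipschitz derivative. In the signed case we require $f(-v)=-f(v)$. Choose $\ell_r>0$ with $\|\partial_rf\|_{\rm op}\le\ell_r$ everywhere, for $1\le r\le d$, and set

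$$g=\Big(\sum_{r=1}^d\ell_r^2\Big)^{1/2},\qquad L=\sum_{r=1}^d\ell_r .$$

We call $g$ the *gain*. Write $\mathbf f(x)_i=f\big(x_i,(P_1x)_i,\dots,(P_dx)_i\big)$. We study two kinds of system.

- The *flow* $\dot x=\mathbf f(x)$. Here we assume $\langle v,(\partial_0f)v\rangle\le-a|v|^2$ everywhere, and put $\gamma_*=a-g$.
- The *map* $x(t+1)=\mathbf f(x(t))$. Here we assume $\|\partial_0f\|_{\rm op}\le\ell_0$ everywhere, and put $\gamma_*=-\log(\ell_0+g)$.

**Definition 3. Dispersion.** In the unsigned case, let $\Pi$ replace every $x_i$ by the mean $n^{-1}\sum_jx_j$. In the signed case, let $\Pi=0$. The dispersion of $x$ is $\Delta(x)=\|x-\Pi x\|$.

Thus $\Delta$ is the distance from synchrony in the first case and from rest in the second. The range of $\Pi$ is invariant under the dynamics.

**Theorem 1.** *Suppose $\gamma_*>0$, and fix $0<\gamma<\gamma_*$ and $R>0$. There is a constant $K$, independent of $n$, such that w.h.p. every solution of the flow or map with $x_i(t)\in B_R$ for all $i$ and all $t\ge0$ satisfies*

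$$\Delta(x(t))\le Ke^{-\gamma t}\,\Delta(x(0)),\qquad t\ge0. \tag{2}$$

The network is drawn first, and the initial condition may depend on it in any way. No assumption is made about the motion within the synchronous subspace, which may be multistable or chaotic. A direct application of the triangle inequality would give (2) with $L$ in place of $g$ in the definition of $\gamma_*$.

Section 3 shows that $\gamma_*$ cannot be improved. Section 4 proves that small dispersion decays, and Sections 5 and 6 prove that every bounded solution reaches small dispersion.

## 3. The linear network: a first case study

For a word $w=(w_1,\dots,w_j)$ in the letters $1,\dots,d$, put $|w|=j$, $P_w=P_{w_1}\cdots P_{w_j}$ and $\ell_w=\ell_{w_1}\cdots\ell_{w_j}$. Then $(P_wx)_i=\pm x_{w(i)}$, where $w(i)=\pi_{w_j}\circ\dots\circ\pi_{w_1}(i)$, and

$$\sum_{|w|=j}\ell_w^2=g^{2j},\qquad\sum_{|w|=j}\ell_w=L^j .$$

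Let $Q_w$ be $P_w$ with its signs removed. Call node $i$ a *$k$-root* if the nodes $w(i)$, $0\le|w|\le k$, are all distinct.

We use two published results.

- *Strong convergence.* Let $p$ be a fixed noncommutative polynomial in $d$ unitaries and their inverses. The norm of $p(P_1,\dots,P_d)$ on the range of $I-\Pi$ converges in probability to the norm of $p$ in the regular representation of the free group on $d$ generators. This is due to Bordenave and Collins [22] for unsigned permutations, and to O'Donnell and Wu [23] for signed ones.
- *Haagerup's inequality* [24]. In that representation, a linear combination of reduced words of length $j$, with coefficients $c_w$, has norm at most $(j+1)(\sum|c_w|^2)^{1/2}$.

**Lemma 2.** *Fix $k$. W.h.p. all but at most $\sqrt n$ nodes are $k$-roots, and for all $j\le k$ and all real coefficients $c_w$,*

$$\Big\|\sum_{|w|=j}c_wP_w(I-\Pi)\Big\|_{\rm op}\le(j+2)\Big(\sum_{|w|=j}c_w^2\Big)^{1/2}. \tag{3}$$

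*The same bound holds for the $Q_w$ on vectors of mean zero.*

*Proof.* Reveal the permutations breadth first from node $i$. At most $M=d+\dots+d^k$ values are revealed, and each is uniform on at least $n-M$ nodes. So a repetition has probability $O(1/n)$, and Markov's inequality gives the first assertion.

For (3), apply the two cited results to a finite net in the unit sphere of coefficients. The left side is $d^{j/2}$-Lipschitz in the coefficients, so a fine enough net suffices. ∎

Now take $m=1$ and $J=\sum_r\alpha_rP_r$ with $|\alpha_r|=\ell_r$. For integer $T\ge1$, the time-$T$ operator of the flow $\dot x=-ax+Jx$, or of the map $x\mapsto\ell_0x+Jx$, is

$$E_T=\sum_{j\ge0}b_jJ^j,\qquad b_j=e^{-aT}\frac{T^j}{j!}\quad\text{or}\quad b_j=\binom Tj\ell_0^{T-j}, \tag{4}$$

respectively. In both cases the numbers $e^{\gamma_*T}b_jg^j$ form a probability distribution in $j$, Poisson or binomial, with mean $O(T)$. At least half of its mass lies in $j\le k$ for some $k=O(T)$. By Cauchy–Schwarz,

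$$\Big(\sum_{j\le k}b_j^2g^{2j}\Big)^{1/2}\ge\frac{e^{-\gamma_*T}}{2\sqrt{k+1}} .$$

Consider the row of $E_T$ belonging to a $k'$-root, where $k'\ge k$. Words of length at most $k'$ contribute to distinct entries. Longer words contribute at most $\sum_{j>k'}b_jL^j$ to the Euclidean norm of the row, which is negligible for large $k'$. The rows of $E_T\Pi$ have norm $O(n^{-1/2})$. Hence, for each fixed $T$, w.h.p.

$$\|E_T(I-\Pi)\|_{\rm op}\ge c\,(1+T)^{-1/2}e^{-\gamma_*T}, \tag{5}$$

with $c>0$ independent of $T$ and $n$.

This calculation holds for either sign of $\gamma_*$. Since $E_T$ commutes with $\Pi$, it shows that an estimate of the form (2) with $\gamma>\gamma_*$ fails w.h.p. for the linear network, whatever $K$ we choose. In Section 7 we transfer this conclusion to nonlinear examples.

## 4. Small dispersion and scattered nonlinearity

From now on $\gamma_*>0$. Small dispersion does not make the dynamics nearly linear at every node, because a small fraction of the nodes may be far from the rest. Those nodes need a separate estimate.

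Let $y(t)$ be the solution with $y(0)=\Pi x(0)$, and put $e=x-y$. The Lipschitz bound on $\mathbf f$ gives

$$\Delta(x(t))\le\|e(t)\|\le e^{Ct}\Delta(x(0)), \tag{6}$$

where $C$ is independent of $n$.

**Proposition 3.** *For $0<\gamma<\gamma_*$ there are $\delta>0$ and an integer $T_1\ge1$ such that w.h.p. every solution with $\Delta(x(0))\le\delta$ satisfies*

$$\Delta(x(T_1))\le e^{-\gamma T_1}\Delta(x(0)).$$

*Proof.* For the flow,

$$\dot e_i=\sum_{r=0}^dD_r^i(t)\,(P_re)_i ,$$

where $D_r^i(t)$ is the average of $\partial_rf$ along the segment joining the arguments of $f$ at node $i$ for $y(t)$ and for $x(t)$. For the map, the same expression gives $e_i(t+1)$.

The propagator of $D_0^i$ over a time $t$ has norm at most $e^{-at}$ for the flow, or $\ell_0^t$ for the map. Iterating the variation of constants formula, with the terms $r\ge1$ as the perturbation, gives

$$e_i(T)=\sum_wC_w^i\,(P_we(0))_i,\qquad\|C_w^i\|_{\rm op}\le b_{|w|}\ell_w,$$

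with $b_j$ as in (4). Here $C_w^i$ is a time-ordered integral, or sum, of products of the matrices $D_r^j$ and these propagators along the path $w$ from $i$.

Define $C_w$ in the same way, with each $D_r^j(t)$ replaced by $\partial_rf$ evaluated on $y(t)$. It is independent of $i$ and obeys the same bound. Since $Df$ is Lipschitz, (6) and a telescoping of the products give

$$\frac1n\sum_i\max_{|w|\le k}\|C_w^i-C_w\|_{\rm op}^2\le C_{T,k}\|e(0)\|^2. \tag{7}$$

Put

$$\Sigma_T=\sum_j(j+2)b_jg^j=O\big((1+T)e^{-\gamma_*T}\big).$$

Choose $T=T_1$ so that $(m+5)\Sigma_T\le e^{-\gamma T}$. Then choose $k$ so that $\sum_{j>k}b_jL^j\le\Sigma_T$. On the event of Lemma 2, we split $e(T)$ into four parts.

(i) Words longer than $k$ contribute at most $\Sigma_T\|e(0)\|$.

(ii) Since $\Pi e(0)=0$, we may apply (3) to each matrix entry of the $C_w$. This gives

$$\Big\|\sum_{|w|\le k}C_wP_we(0)\Big\|\le m\Sigma_T\|e(0)\|.$$

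(iii) Let $\eta$ be $\Sigma_T$ divided by the number of words of length at most $k$. Let $\mathcal N$ be the set of nodes at which the maximum in (7) exceeds $\eta$. Outside $\mathcal N$, the differences $C_w^i-C_w$ contribute at most $\Sigma_T\|e(0)\|$.

(iv) At a node $i\in\mathcal N$, those differences contribute at most

$$2\sum_{|w|\le k}b_{|w|}\ell_w(Q_wv)_i,\qquad v_j=|e_j(0)|.$$

Split $v$ into its mean and a vector of mean zero. By Lemma 2, this part has norm at most

$$2\Big(\Sigma_T+\sqrt{|\mathcal N|/n}\,\sum_jb_jL^j\Big)\|e(0)\| .$$

By (7), $|\mathcal N|/n\le C_{T,k}\delta^2/\eta^2$. For small $\delta$ the bound is therefore at most $3\Sigma_T\|e(0)\|$.

The four parts add to at most $(m+5)\Sigma_T\|e(0)\|$. ∎

We have found a region of attraction whose radius does not shrink with $n$. It remains to show that no bounded solution can avoid it.

## 5. How much can a trajectory know about the wiring?

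To treat flows and maps together, let $1/h$ be a positive integer and put $F(v)=v_0+hf(v)$. In this section and the next we assume

$$\|\partial_0F\|_{\rm op}\le1-ah,\qquad\kappa:=a-g>0. \tag{8}$$

For a map, this is achieved by replacing $f$ with $f-v_0$ and taking $h=1$, $a=1-\ell_0$. For a flow, it holds for all small $h$ after a fixed, slight decrease of $a$, because

$$\|I+h\partial_0f\|_{\rm op}^2\le1-2ah+O(h^2).$$

An *orbit of duration $T$*, where $T$ is a positive integer, is a sequence satisfying

$$x(t+h)=x(t)+h\mathbf f(x(t)),\qquad x_i(t)\in B_R,$$

on the times $0,h,\dots,T$. Constants $C$ may depend on $f,a,\ell_r,d,m,R$, but **not on $h$, $T$, $n$** or the parameter $\sigma$ below.

Let $z=(z_1,\dots,z_n)$ be an array of paths on these times, and write $\mathbf z_i=((P_1z)_i,\dots,(P_dz)_i)$. Choose a node $i$ and a sign $s\in G$ uniformly. Let $\mu_z$ be the law of $sz_i$, and $\nu_z$ the law of $s\mathbf z_i$. Every marginal of $\nu_z$ is $\mu_z$, so the **relative entropy**

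$$\mathcal I(z)=\mathrm{KL}\big(\nu_z\,\|\,\mu_z^{\otimes d}\big)$$

measures the dependence between the histories of a typical node's inputs.

**Proposition 4.** *Fix $h$, $T$ and $0<\sigma\le1$. Put $\beta=\kappa/4$ and $\sigma_t=\sigma e^{-\beta t}$. W.h.p. the following holds for every orbit $x$ of duration $T$. There is a random array $z$ of paths, with values in a finite subset of $B_R$, such that*

$$\mathbb E\|z(t)-x(t)\|^2\le C\sigma_t^2\quad\text{for all }t, \tag{9}$$

$$\mathbb E\,\mathcal I(z)\le C\sigma^2+\min\Big\{\frac{R^2}{2\sigma^2},\ \frac{\|x(T)-x(0)\|^2}{2\sigma^2}+Ce^{-\beta T}\Big\}. \tag{10}$$

*The expectations are over auxiliary noise, with the network and the orbit fixed.*

*Proof.* We first bound a weighted integral over all arrays of paths. We then test that integral on a noisy copy of $x$.

*Counting.* Let $[\,\cdot\,]$ round $\mathbb R^m$ to a finite symmetric grid, to be chosen below independently of $n$. Let $\mathcal A$ be the finite set of paths in that grid. Write $\mathsf N_v$ for the centred Gaussian density on $\mathbb R^m$ with covariance $vI$. For a path $p$ and $A\in\mathcal A^d$, define

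$$\mathcal K(p\,|\,A)=k(p)\prod_{t<T}\mathsf N_{h\sigma_t^2}\big(p(t+h)-F(p(t),A(t))\big).$$

We use two choices of the first factor:

$$k(p)=\mathsf N_{\sigma^2}(p(0))\quad\text{(open)},\qquad k(p)=\mathsf N_{\sigma^2}(p(0)-p(T))\quad\text{(closed)}.$$

Let $\mathcal M=\max_A\int\mathcal K(p\,|\,A)\,dp$. To estimate it, use $p(0)$ and the arguments of the Gaussians in the product as coordinates. This change of variables has Jacobian one, and it gives $\mathcal M=1$ in the open case.

In the closed case, fix those arguments. By (8), $p(T)$ is then a $C^1$ function of $p(0)$ with Lipschitz constant at most $e^{-aT}$. So $p(0)\mapsto p(0)-p(T)$ is injective, with Jacobian at least $(1-e^{-aT})^m$. Hence $\log\mathcal M\le Ce^{-\beta T}$.

For an array $\omega$ of paths, put $z=[\omega]$ and

$$W(\omega)=\prod_i\mathcal K(\omega_i\,|\,\mathbf z_i),\qquad Z=\int W(\omega)\,e^{n\mathcal I(z)}\,d\omega .$$

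We claim that the average of $Z$ over networks satisfies

$$\mathbb E_{\rm net}Z\le(2n+1)^{|\mathcal A|^d}(n+1)^{d|\mathcal A|}\mathcal M^n. \tag{11}$$

There are at most $(2n+1)^{|\mathcal A|^d}$ possible values $\nu$ of $\nu_z$. Fix one, with marginal $\mu$, and fix $\omega$ with $\mu_z=\mu$. The ratio $\varrho=\nu/\mu^{\otimes d}$ is invariant under $G$. On the event $\nu_z=\nu$ we therefore have $e^{n\mathcal I(z)}=\prod_i\varrho(\mathbf z_i)$.

The arrays $P_1z,\dots,P_dz$ are independent. Each is distributed as an independent sample of size $n$ from $\mu$, conditioned to have the same number of entries as $z$ in each $G$-orbit of $\mathcal A$. These counts are a most likely outcome of the corresponding multinomial distribution, so they have probability at least $(n+1)^{-|\mathcal A|}$. Removing the conditioning gives

$$\mathbb E_{\rm net}\prod_i\mathcal K(\omega_i\,|\,\mathbf z_i)\varrho(\mathbf z_i)\le(n+1)^{d|\mathcal A|}\prod_i\sum_A\nu(A)\mathcal K(\omega_i\,|\,A).$$

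The last product has integral at most $\mathcal M^n$ over all $\omega$. Summing over $\nu$ proves (11).

By Markov's inequality, w.h.p. $Z\le\mathcal M^ne^{\sigma^2n}$ for both choices of $k$. This event does not refer to any orbit. On it, Jensen's inequality shows that any Gaussian array $\omega$, with density $\mathsf p$, satisfies

$$\mathbb E\,\mathcal I([\omega])\le\frac1n\,\mathbb E\log\frac{\mathsf p(\omega)}{W(\omega)}+\log\mathcal M+\sigma^2. \tag{12}$$

*A noisy copy of the orbit.* Let $\xi_i(t)$ be independent standard Gaussian vectors. Put $\omega=x+\zeta$, where

$$\zeta(0)=\sigma\xi(0),\qquad\zeta(t+h)=\big(I+hD\mathbf f(x(t))\big)\zeta(t)+\sqrt h\,\sigma_t\,\xi(t+h).$$

We claim that $\mathbb E|\zeta_i(kh)|^2\le u_k$ at every $k$-root $i$, where

$$u_0=m\sigma^2,\qquad u_{k+1}=(1-\kappa h)^2u_k+mh\sigma_{kh}^2 .$$

Suppose $i$ is a $(k+1)$-root. Then $i$ and each $\pi_r(i)$ are $k$-roots. The centred vectors $\zeta_{\pi_r(i)}(kh)$, $1\le r\le d$, depend on the noise at disjoint sets of nodes, so they are independent. Their combined contribution to $\zeta_i((k+1)h)$ has $L^2$ norm at most $hg\sqrt{u_k}$. The node's own contribution has $L^2$ norm at most $(1-ah)\sqrt{u_k}$. The new noise is independent of both, and the claim follows by induction.

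Since $(1-\kappa h)^2\le1-\kappa h$ and $e^{-2\beta h}\ge1-\kappa h/2$, a second induction gives

$$u_k\le\max(m,2m/\kappa)\,\sigma_{kh}^2 .$$

At all nodes, the second moments of $\zeta_i(t)$ are bounded independently of $n$, the network and the orbit. Also $\mathbb E|\zeta_i|^4\le3(\mathbb E|\zeta_i|^2)^2$. By Lemma 2, w.h.p. we therefore have, for every orbit,

$$\mathbb E\|\zeta(t)\|^2\le C\sigma_t^2,\qquad\frac1n\sum_i\mathbb E|\zeta_i(t)|^4\le C\sigma_t^4. \tag{13}$$

The uniform moment bounds also let us choose the grid, large and fine enough, so that

$$\mathbb E\big|\omega_i(t)-[\omega_i(t)]\big|^2\le\sigma_T^4$$

for all $i$, $t$, networks and orbits. Thus $z=[\omega]$ satisfies (9).

*The cost of the copy.* By construction,

$$\omega_i(t+h)-F(\omega_i(t),\mathbf z_i(t))=\sqrt h\,\sigma_t\xi_i(t+h)+h\psi_i(t),$$

where, at time $t$,

$$\psi_i=\big(\mathbf f(x)+D\mathbf f(x)\zeta-\mathbf f(\omega)\big)_i+\big(\mathbf f(\omega)_i-f(\omega_i,\mathbf z_i)\big).$$

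The first term is a Taylor remainder and the second is a rounding error. By (13), $\mathbb E\|\psi(t)\|^2\le C\sigma_t^4$. Moreover $\psi(t)$ is independent of $\xi(t+h)$.

The density $\mathsf p$ is the product of the Gaussian densities of the vectors $\sigma\xi_i(0)$ and $\sqrt h\,\sigma_t\xi_i(t+h)$. The steps after time zero therefore contribute

$$\sum_{t<T}\frac{h\,\mathbb E\|\psi(t)\|^2}{2\sigma_t^2}\le C\sum_{t<T}h\sigma_t^2\le C\sigma^2$$

to the first term on the right of (12).

In the open case the initial factor contributes $\|x(0)\|^2/(2\sigma^2)\le R^2/(2\sigma^2)$. In the closed case it contributes

$$\frac{\|x(0)-x(T)\|^2+\mathbb E\|\zeta(0)-\zeta(T)\|^2-\mathbb E\|\zeta(0)\|^2}{2\sigma^2}\le\frac{\|x(0)-x(T)\|^2}{2\sigma^2}+Ce^{-\beta T},$$

by (13) and Cauchy–Schwarz. This proves (10).

Finally, project every value of $z$ radially onto $B_R$. This cannot increase its distance from $x$. The projection is odd, so by the data processing inequality it cannot increase $\mathcal I$. ∎

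We shall use both halves of (10). The first forces an orbit to return close to an earlier state. The second forces a returning orbit to have small dispersion.

## 6. Recurrence, closing, and global stability

For a random vector $X$ write $\mathrm{sd}(X)^2=\mathbb E|X-\mathbb EX|^2$. For a tuple $X=(X_1,\dots,X_d)$, let $\mathrm{dep}(X)$ be the quadratic **Wasserstein distance** between its law and the product of its marginals. The triangle inequality gives

$$|\mathrm{dep}(X)-\mathrm{dep}(X')|\le2\|X-X'\|_{L^2}. \tag{14}$$

Suppose the $X_r$ take finitely many values in $B_R$, and put $\Theta=4dR^2$. Maximal coupling and Pinsker's inequality give

$$\mathrm{dep}(X)^2\le\Theta\sqrt{\mathrm{TC}(X)/2}, \tag{15}$$

where $\mathrm{TC}(X)$ is the relative entropy of the law of $X$ with respect to the product of its marginals.

**Lemma 5.** *For bounded random vectors $X_0,\dots,X_d$, with $X=(X_1,\dots,X_d)$,*

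$$\mathrm{sd}\,F(X_0,X)\le(1-ah)\,\mathrm{sd}(X_0)+h\Big(\sum_{r=1}^d\ell_r^2\,\mathrm{sd}(X_r)^2\Big)^{1/2}+hg\,\mathrm{dep}(X).$$

*Proof.* Replacing $X_0$ by its mean $c$ changes $F$ by at most $(1-ah)\,\mathrm{sd}(X_0)$ in $L^2$. Couple $X$ optimally to a tuple $X'$ with the same marginals and independent components. Since $f(c,\cdot)$ is $g$-Lipschitz, replacing $X$ by $X'$ costs at most $hg\,\mathrm{dep}(X)$. Finally, the Efron–Stein inequality gives $\mathrm{sd}(f(c,X'))^2\le\sum_r\ell_r^2\,\mathrm{sd}(X_r)^2$. ∎

### Every orbit returns

A volume argument would give a return time exponential in $n$. We need one that is independent of $n$.

**Proposition 6.** *Given $\eta>0$ and an integer $\tau_0\ge1$, there is an integer $T_2$, independent of $h$ and $n$, with the following property. For each fixed $h$, w.h.p. every orbit of duration $T_2$ has integer times $t<t'$ such that*

$$t'-t\ge\tau_0,\qquad\|x(t')-x(t)\|\le\eta .$$

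*Proof.* Choose an integer $S\ge1$ and then $\varepsilon>0$ so that

$$Re^{-\kappa S}+gS\varepsilon\le\eta/4. \tag{16}$$

Put $T_2=t_0+N\tau_0+S$, where the integers $t_0$ and $N$ are chosen below. Let $\tau$ be uniform on $\{t_0+\tau_0,\dots,t_0+N\tau_0\}$, and independently let $u$ be uniform on $\{0,h,\dots,S-h\}$.

We shall sort the values of $\tau$ into classes by means of a function $\chi=\chi(\tau)$. For paths $p_1,\dots,p_d$ in $B_R$, define

$$\Phi(p_1,\dots,p_d)=\mathbb E_u\mathbb E_\chi\,\mathrm{dep}\big(p_1(\tau+u),\dots,p_d(\tau+u)\,\big|\,\chi\big)^2 .$$

Here $\mathrm{dep}$ is computed for fixed $u$, under the law of $\tau$ given $\chi$. We have $0\le\Phi\le\Theta$, and $\Phi$ is unchanged if any $p_r$ changes sign.

For an array $z$, let

$$\Phi_{\rm in}(z)=\int\Phi\,d\nu_z,\qquad\Phi_{\rm free}(z)=\int\Phi\,d\mu_z^{\otimes d}.$$

These are the averages of $\Phi$ over the inputs of a random node, and over $d$ independently chosen nodes. By (14) and Minkowski's inequality, either average satisfies

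$$\big|\Phi_\bullet(x)^{1/2}-\Phi_\bullet(z)^{1/2}\big|\le2\sqrt d\,\big(\mathbb E_{\tau,u}\|x(\tau+u)-z(\tau+u)\|^2\big)^{1/2}. \tag{17}$$

*Choosing the classes.* We show that for each $\theta>0$ there is $N_0$, independent of $h,n,t_0,N$, such that every orbit admits a function $\chi$ with at most $N_0$ values and

$$\Phi_{\rm free}(x)\le\theta^2. \tag{18}$$

The paths $u\mapsto x_j(\tau+u)$, interpolated linearly on $[0,S]$, are bounded and Lipschitz, uniformly in $h$. By the Arzelà–Ascoli theorem, they can be approximated uniformly within $\theta/(4\sqrt d)$ by a fixed collection of $A$ paths in $B_R$. Let $Y_j$ be the approximation at node $j$. It is a random variable through $\tau$.

We now apply **pinning** [20, 21]. Choose independent uniform nodes $j_1,j_2,\dots$, and put

$$H_k=\mathbb E_{j_1,\dots,j_{k+1}}H\big(Y_{j_{k+1}}\,\big|\,Y_{j_1},\dots,Y_{j_k}\big),$$

where $H$ is Shannon entropy with respect to $\tau$. The sequence $H_k$ is nonincreasing and lies in $[0,\log A]$. So for any integer $M\ge1$ there is $k<Md$ with $H_k-H_{k+d}\le M^{-1}\log A$. By the chain rule,

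$$\mathbb E\,\mathrm{TC}\big(Y_{j_{k+1}},\dots,Y_{j_{k+d}}\,\big|\,Y_{j_1},\dots,Y_{j_k}\big)=\sum_{r=0}^{d-1}(H_k-H_{k+r})\le\frac{d\log A}M .$$

Fix $j_1,\dots,j_k$ for which the average over the other nodes obeys this bound, and set $\chi=(Y_{j_1},\dots,Y_{j_k})$. Evaluating the paths at a time $u$ cannot increase $\mathrm{TC}$. Thus (14), (15) and Jensen's inequality give

$$\Phi_{\rm free}(x)^{1/2}\le\frac\theta2+\Theta^{1/2}\Big(\frac{d\log A}{2M}\Big)^{1/4}.$$

For large $M$ this proves (18), with $N_0=A^{Md}$.

*Passing from independent nodes to actual inputs.* Apply Proposition 4 with $\sigma=1$ and $T=T_2$. It supplies $z$ with $\mathbb E\,\mathcal I(z)\le C_0$, where $C_0$ is independent of $T_2$ and $h$. By (9), we can choose $t_0$ so large that the right side of (17) has $L^2$ norm at most $\theta$. Then $\mathbb E\Phi_{\rm free}(z)\le4\theta^2$.

For $\Lambda>0$, the entropy inequality gives

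$$\frac\Lambda\Theta\,\Phi_{\rm in}(z)\le\mathcal I(z)+\log\int e^{\Lambda\Phi/\Theta}\,d\mu_z^{\otimes d}\le\mathcal I(z)+\frac{e^\Lambda}\Theta\,\Phi_{\rm free}(z).$$

Taking expectations and using (17) again, we find

$$\Phi_{\rm in}(x)^{1/2}\le\theta+\Big(\frac{\Theta C_0+4e^\Lambda\theta^2}\Lambda\Big)^{1/2}.$$

Choose $\Lambda$ large, and then $\theta$ small, so that the right side is at most $\varepsilon$. This fixes $N_0$ and $t_0$. Set $N=2N_0$. None of these choices depends on $h$ or $n$.

*Contraction within classes.* Put

$$V(u)^2=\mathbb E_\chi\,\frac1n\sum_i\mathrm{sd}\big(x_i(\tau+u)\,\big|\,\chi\big)^2 .$$

Apply Lemma 5 at each node and in each class, and combine the results by Minkowski's inequality. Since the $\pi_r$ are permutations,

$$V(u+h)\le(1-\kappa h)V(u)+hg\,\phi(u),\qquad\mathbb E_u\phi(u)^2=\Phi_{\rm in}(x)\le\varepsilon^2 .$$

Here $\phi(u)$ is the root mean square, over nodes and classes, of the term $\mathrm{dep}$ in Lemma 5. As $V(0)\le R$, (16) gives $V(S)\le\eta/4$.

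Now $V(S)^2$ is the mean square distance of the $N$ states $x(\tau+S)$ from their class means. If these states were pairwise more than $\eta$ apart, at most one in each class could lie within $\eta/2$ of its class mean. That would give

$$V(S)^2\ge(1-N_0/N)\,\eta^2/4=\eta^2/8,$$

a contradiction. ∎

### A returning orbit has little dispersion

**Proposition 7.** *Given $\delta>0$, there is an integer $T_2$, independent of $h$ and $n$, such that for each fixed $h$, w.h.p. every orbit of duration $T_2$ satisfies $\Delta(x(t))\le\delta$ at some time.*

*Proof.* Let $\sigma\in(0,1]$, and choose $\tau_0$ with $e^{-\beta\tau_0}\le\sigma^2$. Apply Proposition 6 with $\eta=\sigma^2$. After shifting time, every orbit contains a segment of integer duration $T\in[\tau_0,T_2]$ with $\|x(T)-x(0)\|\le\sigma^2$.

W.h.p. Proposition 4 holds for all of these finitely many durations. It gives an array $z$ for the segment with $\mathbb E\,\mathcal I(z)\le C\sigma^2$.

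Choose a node $i$ and a sign $s\in G$ uniformly, and put $X_r=s\,(P_rx(t))_i$ for $0\le r\le d$. Each $X_r$ has standard deviation $\Delta(x(t))$. Also $F(X_0,\dots,X_d)=s\,x_i(t+h)$, where in the signed case we use the oddness of $f$.

The corresponding tuple of inputs for $z(t)$ has $\mathrm{TC}$ at most $\mathcal I(z)$. So (9), (14) and (15) yield

$$\mathrm{dep}(X_1,\dots,X_d)\le C\sigma+C\big(\mathbb E\,\mathcal I(z)\big)^{1/4}\le C\sqrt\sigma$$

at every time in the segment. By Lemma 5,

$$\Delta(x(t+h))\le(1-\kappa h)\Delta(x(t))+Ch\sqrt\sigma .$$

Hence $\Delta(x(T))\le Re^{-\kappa\tau_0}+C\sqrt\sigma/\kappa$. This is at most $\delta$ if $\sigma$ was chosen small enough. ∎

*Proof of Theorem 1.* Take $\delta$ and $T_1$ from Proposition 3. For a map, Proposition 7 shows that w.h.p. every solution under consideration has $\Delta(x(t_1))\le\delta$ at some time $t_1\le T_2$.

For a flow, take $T_2$ from Proposition 7 with radius $R+1$ and tolerance $\delta/2$. In the norm $\max_i|x_i|$, the field $\mathbf f$ is Lipschitz, and bounded on bounded sets, uniformly in $n$. The Euler scheme therefore approximates every solution in $B_R^n$ to within $C_{T_2}h$ on $[0,T_2]$. Since $T_2$ does not depend on $h$, we can fix $h$ so that this error is at most $\min(1,\delta/2)$. The Euler sequence is then an orbit in $B_{R+1}^n$, and we again obtain $\Delta(x(t_1))\le\delta$ for some $t_1\le T_2$.

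From time $t_1$ onwards, apply Proposition 3 repeatedly. Use (6) on $[0,t_1]$ and between successive applications. This proves (2) with $K=e^{(C+\gamma)(T_1+T_2)}$. ∎

## 7. Two communities: May's species and the blowflies

### May's criterion as a global criterion

Let $J=\sum_r\alpha_rP_r$, with nonzero real strengths of root mean square $\alpha$. We take either the signed network, or the unsigned network with $\sum_r\alpha_r=0$. Apart from a bounded expected number of coincidences, $J$ has $nd$ nonzero entries, so $d$ plays the part of May's $nC$.

Let $\varphi$ be an odd function with Lipschitz derivative, $|\varphi|\le1$ and $|\varphi'|\le\varphi'(0)=1$, such as $\tanh$. Applying $\varphi$ coordinatewise, consider

$$\dot x=-x+J\varphi(x). \tag{19}$$

Its linearization at the origin is May's equation.

**Corollary 8.** *If $0<\gamma<1-\alpha\sqrt d$, there is $K$ such that w.h.p.*

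$$\|x(t)\|\le Ke^{-\gamma t}\|x(0)\|\qquad\text{for all }x(0)\in\mathbb R^n\text{ and }t\ge0 .$$

*If $\gamma>1-\alpha\sqrt d$, then for every $K$ this estimate fails w.h.p. Thus (19) is globally exponentially stable, with constants independent of $n$, exactly when $\alpha<d^{-1/2}$.*

*Proof.* Here $a=1$, $g=\alpha\sqrt d$ and $L=\sum_r|\alpha_r|$. Since $\Pi J=0$, we have $\Pi x(t)=e^{-t}\Pi x(0)$. The cube $[-L,L]^n$ is forward invariant, so Theorem 1 applies to solutions starting in it; call its constant $K_0$. Any solution can be written as

$$x(t)=e^{-t}x(0)+q(t),\qquad q(t)\in[-L,L]^n. \tag{20}$$

Suppose first that $\|x(0)\|\le1+L$. Comparing $x$ with the solution that passes through $q(t_1)$ at time $t_1$ gives

$$\Delta(x(t_1+T))\le K_0Le^{-\gamma T}+(1+L)e^{CT-t_1}.$$

Choose $T$, and then $t_1$, so that this is at most the $\delta$ of Proposition 3. That proposition assumes no bound on individual coordinates. Together with (6), it gives the required estimate for these initial conditions.

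For larger initial conditions, (20) gives $\|x(t)\|\le(1+L)e^{-t}\|x(0)\|$ up to the time $\log\|x(0)\|$. At that time the first case applies, and the estimate follows because $\gamma<1$.

Conversely, the estimate for (19) passes to its linearization on letting $x(0)\to0$. If $\gamma>1-\alpha\sqrt d$, this contradicts (5) for a large fixed $T$. ∎

### Blowflies in connected boxes

Now let $\varphi(v)=\rho v(1-v)$ with $0<\rho\le4$. Suppose that in each generation a fraction $b\in(0,1]$ of every colony migrates along the unsigned network:

$$x_i(t+1)=(1-b)\,\varphi(x_i(t))+\frac bd\sum_{r=1}^d\varphi\big(x_{\pi_r(i)}(t)\big). \tag{21}$$

**Corollary 9.** *Put $\lambda_*=\rho\,(1-b+b/\sqrt d)$. If $\lambda_*<\lambda<1$, there is $K$ such that w.h.p.*

$$\Delta(x(t))\le K\lambda^t\Delta(x(0))\qquad\text{for all }x(0)\in[0,1]^n\text{ and }t\ge0 .$$

*If $0<\lambda<\lambda_*$, then for every $K$ this estimate fails w.h.p.*

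*Proof.* The cube $[0,1]^n$ is forward invariant. Extend $\varphi$ beyond $[0,1]$ by its tangent lines at the endpoints. Theorem 1 then applies with $\ell_0=(1-b)\rho$ and $\ell_r=b\rho/d$.

For the converse, take any vector $v$ of mean zero and start from $\epsilon(v+c\mathbf 1)$, with $c$ large enough to make all coordinates positive. As $\epsilon\to0$, the estimate passes to the linearization at extinction, where $\varphi'(0)=\rho$. This contradicts (5). ∎

Take the fully chaotic map $\rho=4$, with $b=1$. The norm criterion asks that $8\sqrt{d-1}<d$, which requires $d\ge63$. Corollary 9 needs only $d\ge17$. With seventeen tubes into each box and a long enough shelf, the assistant almost certainly has no restocking that keeps the colonies apart.

## 8. Conclusions and open questions

On a random regular directed network, the root sum of squares in May's linear criterion also controls every bounded nonlinear motion. An initial condition can correlate the inputs of each node, but only by a bounded amount of entropy. That bound forces recurrence, and recurrence makes the inputs nearly independent.

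The result has three limits. First, the constant $K$ is enormous, so the theorem gives no practical estimate of how large the network must be. Second, optimality refers to estimates that are uniform in $n$; we have not described the attractors beyond the threshold. Third, the degrees and the list of coupling magnitudes are the same at every node.

The last limit suggests the next problem. In May's original ensemble the entries are independent, and at bounded mean degree there are rare regions of unusually strong connectivity. Proposition 3 does not cover these regions, and the global stability of that ensemble is not settled here.

## Glossary

**Hidden attractor:** As used here, an attractor that coexists with a linearly stable equilibrium or synchronous state and is not detected by linearizing there.

**Pinning:** Conditioning on a bounded number of randomly chosen variables, so that a typical small group of the others becomes nearly independent.

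**Relative entropy:** For laws on a finite set, $\mathrm{KL}(\nu\,\|\,\mu)=\sum\nu\log(\nu/\mu)$. It cannot increase when the same map is applied to both laws, and it satisfies $\int\phi\,d\nu\le\mathrm{KL}(\nu\,\|\,\mu)+\log\int e^\phi\,d\mu$.

**Strong convergence:** Convergence of the operator norm of every fixed polynomial in a family of matrices to its norm in a limiting family of operators.

**Wasserstein distance:** The least possible value of $(\mathbb E|X-X'|^2)^{1/2}$ over all couplings of two given laws.
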